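# Corrected generalized cross-validation for ensembles of any size with arbitrary convex penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrected generalized cross-validation (CGCV) estimates the prediction risk of an average of $M$ penalized least-squares estimators fitted on subsamples. Its known finite-sample guarantee requires a strongly convex penalty and has a failure probability of order $M^4/\sqrt n$. We prove, in the same Gaussian linear model, a sub-Gaussian bound at the rate $n^{-1/2}$ that holds simultaneously for all $M$. We then remove strong convexity. For every convex penalty, in every dimension, we obtain exponential bounds with absolute constants for the risk components of the ensemble. These give guarantees for CGCV, and for a componentwise variant, that cover the lasso on both sides of the Donoho–Tanner transition. For a single estimator, GCV is consistent whenever the residual degrees of freedom grow faster than $\log n$. The proofs rest on an exact change of variables that bounds the law of the estimator by the law of the minimizer of Gordon's auxiliary problem.

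## 1 Introduction

Generalized cross-validation (GCV) estimates prediction risk by inflating the training error according to the degrees of freedom. Bellec, Du, Koriyama, Patil and Tan (2025), henceforth BDKPT, showed that GCV is biased for finite subsample ensembles, and they introduced CGCV to remove the bias. Consider $M$ estimators, each fitted on $k$ of $n$ Gaussian observations in dimension $p$ with a $\mu$-strongly convex penalty. Put
$$c=k/n,\qquad \gamma=\max(1,p/n),\qquad \tau=\min(1,\mu).$$
Their main theorem bounds the error relative to the risk $R_M$ by
$$\mathbb P\big(|\tilde R_M^{\rm cgcv,full}/R_M-1|>\epsilon\big)\le C\,\frac{M^4\gamma^{13/2}}{\epsilon\,\tau^6c^4\sqrt n},\tag{1}$$
with a slightly weaker bound for a second version of CGCV.

The bound (1) is informative only for $M\ll n^{1/8}$, and it is void when $\mu=0$. BDKPT point to two obstacles. No exponential inequality was available for the degrees of freedom of a general penalty, and no technique was available for GCV below the Donoho–Tanner transition. This leaves two questions:

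> Is CGCV accurate uniformly in the ensemble size? Is convexity of the penalty enough?

### 1.1 Summary of results

1. **Uniformity in the ensemble size.** Under the assumptions of (1), both versions of CGCV satisfy (Theorem 5(a))
$$\mathbb P\Big(\sup_{M\ge1}|\tilde R_M^{\rm cgcv}/R_M-1|>\epsilon\Big)\le C\exp\Big(-\frac{\tau^{10}c^6}{C\gamma^9}\,n\epsilon^2\Big).$$
Since $e^{-x}\le x^{-1/2}$, this improves (1) in each of $M,\gamma,\tau$ and $c$.

2. **Arbitrary convex penalties.** Each risk component is estimated with an error bound that depends on neither the penalty, the dimension nor the subsample sizes (Theorems 3 and 4). CGCV has relative error $O_{\mathbb P}(n^{-1/2})$ in the proportional regime, for exponentially many components, provided the observed degrees of freedom stay below a fixed fraction of $k$ (Theorem 5(b)). For bounded $M$ and $k/n$ bounded away from one, it remains consistent arbitrarily close to interpolation (Theorem 5(c)).

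3. **A single estimator.** GCV is consistent for every convex penalty and every $p$ once $n-\mathrm{df}\gg\log n$ (Theorem 1). The degrees of freedom obey an exponential concentration inequality (Theorem 2).

### 1.2 Related work

**GCV for one estimator.** Bellec (2023) treats strongly convex penalties and several other cases, including the sufficiently sparse lasso. Celentano, Montanari and Wei (2023) obtain exponential bounds for the lasso above the phase transition. For a general convex penalty, Bellec (2025a) proves one of the two inequalities behind GCV, assuming bounded risk and bounded $p/n$, and leaves the reverse inequality open. Theorem 1 gives both without these assumptions. The analysis of approximate leave-one-out in Bellec (2025b, 2026) covers other losses, with strong convexity in its general results.

**Ensembles.** Du, Patil and Kuchibhotla (2023) study GCV for infinite ridge ensembles. Koriyama et al. (2024) extend one of the risk estimators of BDKPT to general losses, allow penalties that are not strongly convex, and prove convergence of the degrees of freedom. Their theorems are asymptotic with $M$ fixed. They assume isotropic features, separable penalties and a signal with i.i.d. coordinates. We need none of these conditions, but we treat only the squared loss.

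**Techniques.** The auxiliary problem comes from Gordon (1988) and Thrampoulidis, Abbasi and Hassibi (2018), where it is used to compare optimal values. Our change of variables is a form of the Kac–Rice formula, which Maillard, Ben Arous and Biroli (2020) and Asgari, Montanari and Saeed (2025) apply to empirical risk minimization on the exponential scale. The description of the design, given the fit, as a Gaussian law tilted by a determinant appears in Bellec (2025b, 2026). Conditioning on one estimator in order to study another follows Celentano and Montanari (2021). Lemma 8(iii) is a version of the de-biasing identity of Bellec and Zhang (2023), and the latent integer in our proof resembles the intrinsic volume variable of Amelunxen et al. (2014). To our knowledge, the exact density comparison (13) and its use for pairs of estimators are new.

### 1.3 Organization

Section 2 recalls CGCV, and Section 3 defines its componentwise variant. Section 4 states the results and outlines the proofs, and Section 5 lists what remains open. The supplement contains the proofs. Throughout, $C$ is an absolute constant that may change from line to line.

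## 2 Background

### 2.1 Ensemble estimator and prediction risk

We observe $X\in\mathbb R^{n\times p}$, with rows $x_i^\top$, and $y\in\mathbb R^n$. For a subset $I_m\subset[n]$ of size $k_m\ge1$, let
$$\hat\beta_m\in\operatorname*{argmin}_{\beta}\ \frac1{2k_m}\sum_{i\in I_m}(y_i-x_i^\top\beta)^2+g_m(\beta).$$
Write $r_m=y-X\hat\beta_m$ and $\mathrm{df}_m=\operatorname{tr}[(\partial/\partial y)X\hat\beta_m]$, and set
$$\theta_m=1-\mathrm{df}_m/k_m,\qquad \omega_m=1-\mathrm{df}_m/n.$$
In the linear model of Assumption 1 below, the conditional squared prediction risk of $M^{-1}\sum_{m\le M}\hat\beta_m$ is
$$R_M=\frac1{M^2}\sum_{m,\ell\le M}R_{m\ell},\qquad R_{m\ell}=\sigma^2+(\hat\beta_m-\beta_0)^\top\Sigma(\hat\beta_\ell-\beta_0).$$
The average risk of the components is $\bar R_M=M^{-1}\sum_{m\le M}R_{mm}$.

### 2.2 GCV and its correction

The intermediate estimators of BDKPT are
$$\hat R^{\rm ovlp}_{m\ell}=\frac{\sum_{i\in I_m\cap I_\ell}r_{m,i}r_{\ell,i}}{d^{\rm ovlp}_{m\ell}},\qquad \hat R^{\rm full}_{m\ell}=\frac{r_m^\top r_\ell}{d^{\rm full}_{m\ell}},$$
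where
$$d^{\rm ovlp}_{m\ell}=|I_m\cap I_\ell|\,\theta_m\theta_\ell,\qquad d^{\rm full}_{m\ell}=n-\mathrm{df}_m-\mathrm{df}_\ell+\frac{|I_m\cap I_\ell|}{k_mk_\ell}\mathrm{df}_m\mathrm{df}_\ell .$$
Suppose $k_m=k$ for all $m$. Let $\overline{\mathrm{df}}$ and $\bar\omega$ be the averages of $\mathrm{df}_m$ and $\omega_m$ over $m\le M$. For $\mathrm{est}\in\{\rm full,ovlp\}$, CGCV is
$$\tilde R_M^{\rm cgcv,est}=\frac1{\bar\omega^2}\bigg[\frac1n\Big\|\frac1M\sum_mr_m\Big\|^2-\Big(\frac nk-1\Big)\Big(\frac{\overline{\mathrm{df}}}n\Big)^2\frac1{M^2}\sum_m\hat R^{\rm est}_{mm}\bigg].$$
Statements about an estimator refer to the event that its denominators are nonzero.

## 3 Proposed componentwise correction

CGCV adjusts all components by their average degrees of freedom, so its analysis needs the $\mathrm{df}_m$ to be close to each other. We avoid this requirement by rescaling each residual before averaging.

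**Definition (componentwise CGCV).**
$$\tilde R_M^{\rm cw}=\frac1n\Big\|\frac1M\sum_m\frac{r_m}{\omega_m}\Big\|^2-\frac1{M^2}\sum_m\Big(\frac n{k_m}-1\Big)\frac{(\mathrm{df}_m/n)^2}{\omega_m^2}\,\hat R^{\rm full}_{mm}.$$

The cost is still linear in $M$, and the penalties and subsample sizes may differ across components. When they agree and the $\mathrm{df}_m$ coincide, $\tilde R_M^{\rm cw}=\tilde R_M^{\rm cgcv,full}$.

## 4 Non-asymptotic analysis

**Assumption 1 (data).** The $x_i$ are i.i.d. $N(0,\Sigma)$ with $\Sigma\succ0$. The response is $y=X\beta_0+\varepsilon$, where $\varepsilon\sim N(0,\sigma^2I_n)$ is independent of $X$ and $\sigma>0$.

**Assumption 2 (penalties).** Each $g_m:\mathbb R^p\to\mathbb R\cup\{+\infty\}$ is deterministic, closed, proper and convex. A minimizer exists almost surely, and $\hat\beta_m$ is chosen by a measurable rule that uses only the observations in $I_m$.

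**Assumption 3 (sampling).** The $I_m$ are independent of each other and of the data. Each $I_m$ is uniform among subsets of size $k_m$.

These assumptions are in force throughout. They allow constraints and minimum-norm interpolators. We call the ensemble *homogeneous* if $k_m=k$, $g_m=g$ and the selection rule is the same for all $m$.

### 4.1 Guarantees for a single estimator

**Theorem 1 (GCV for any convex penalty).** Let $r$, $\mathrm{df}$ and $R$ be the residual, degrees of freedom and risk of one estimator fitted on all $n$ observations. For $t\ge1$, with probability at least $1-6e^{-t}$,
$$\Big|\Big(\frac{n\|r\|^2}R\Big)^{1/4}-\sqrt{n-\mathrm{df}}\Big|\le3\sqrt{t+\log n},\qquad \Big|\frac{\|r\|}{\sqrt{nR}}-\Big(1-\frac{\mathrm{df}}n\Big)\Big|\le C\Big(\sqrt{\frac tn}+\frac tn\Big).$$

With $\hat R^{\rm gcv}=n\|r\|^2/(n-\mathrm{df})^2$, the first bound reads
$$\big|(\hat R^{\rm gcv}/R)^{1/4}-1\big|\le3\sqrt{(t+\log n)/(n-\mathrm{df})}.$$
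The resulting condition $n-\mathrm{df}\gg\log n$ is sharp up to the logarithm. Indeed, for ordinary least squares $\|r\|^2/\sigma^2\sim\chi^2_{n-p}$ is independent of $R$, so GCV is inconsistent when $n-p$ is bounded.

**Theorem 2 (concentration of the degrees of freedom).** In a homogeneous ensemble there is a deterministic $\theta_*\in[0,1]$ with the following property. For $t\ge1$ and $\delta\in[0,1]$,
$$\mathbb P\bigg(\theta_m\ge\delta,\ \ r_{m,I_m}\ne0,\ \ |\theta_m^2-\theta_*^2|>C\Big(1+\frac pk\Big)\sqrt{\frac{t+\log\min(k,1/\delta)}k}\bigg)\le Ce^{-t}.$$
Here $r_{m,I_m}$ is the in-sample residual. It is nonzero almost surely on $\{\theta_m>0\}$.

### 4.2 Guarantees for intermediate risk estimators

**Theorem 3 (risk components).** For all $m,\ell$, all $t\ge1$ and $\mathrm{est}\in\{\rm full,ovlp\}$, conditionally on the subsets, with probability at least $1-Ce^{-t}$,
$$\big|d^{\rm est}_{m\ell}(\hat R^{\rm est}_{m\ell}-R_{m\ell})\big|\le C(\sqrt{nt}+t)\sqrt{R_{mm}R_{\ell\ell}}.$$
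The product $d^{\rm est}_{m\ell}\hat R^{\rm est}_{m\ell}$ stands for the numerator of $\hat R^{\rm est}_{m\ell}$, even when $d^{\rm est}_{m\ell}=0$.

BDKPT bound the first moment of the same quantities, with an extra factor $\gamma^{5/2}\tau^{-2}c^{-2}$ or $\gamma^{7/2}\tau^{-2}c^{-3}$.

### 4.3 Guarantees for corrected GCV

Let $S_M$ be the empirical standard deviation of $\mathrm{df}_1/n,\dots,\mathrm{df}_M/n$. It is observable.

**Theorem 4 (additive error).** Let $1\le t\le n$. For each $M$, with probability at least $1-Ce^{-t}$,
$$|\tilde R_M^{\rm cw}-R_M|\le C\sqrt{\frac tn}\cdot\frac1M\sum_{m\le M}\frac{R_{mm}}{\omega_m^2}.\tag{2}$$
If the ensemble is homogeneous, then with probability at least $1-Ce^{-t}$, simultaneously for all $M\ge1$, both (2) and
$$\bar\omega^2\,|\tilde R_M^{\rm cgcv,full}-R_M|\le C\bar R_M\big(\sqrt{t/n}+S_M\big)\tag{3}$$
hold. On the same event, (3) holds for $\tilde R_M^{\rm cgcv,ovlp}$ with $\sqrt{t/n}$ divided by $\min_{m\le M}\theta_m^2$.

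The next theorem is our main result.

**Theorem 5 (relative error).** Let the ensemble be homogeneous.

**(a) Strongly convex penalties.** Suppose $g(\beta)-\frac\mu2\beta^\top\Sigma\beta$ is convex for some $\mu>0$. For $\epsilon\in(0,1)$ and $\mathrm{est}\in\{\rm full,ovlp\}$,
$$\mathbb P\Big(\sup_{M\ge1}\Big|\frac{\tilde R_M^{\rm cgcv,est}}{R_M}-1\Big|>\epsilon\Big)\le C\exp\Big(-\frac{\tau^{10}c^6}{C\gamma^9}\,n\epsilon^2\Big).$$

**(b) Any convex penalty, away from interpolation.** Let $\delta\in(0,1]$ and $1\le t\le\delta^2k/C$. With probability at least $1-Ce^{-t}$, every $M\le e^{\delta^2k/C}$ with $\max_{m\le M}\mathrm{df}_m\le(1-\delta)k$ satisfies
$$\Big|\frac{\tilde R_M^{\rm cw}}{R_M}-1\Big|\le\frac C{\delta^4}\sqrt{\frac tn},\qquad \Big|\frac{\tilde R_M^{\rm cgcv,est}}{R_M}-1\Big|\le\frac{C\gamma}{\delta^6}\sqrt{\frac tk}.$$

**(c) No condition on the degrees of freedom.** Suppose $r_{m,I_m}\ne0$ almost surely. Fix $M$ and $t\ge1$ with $k(1-c)\ge CM^2(t+\log n)$. With probability at least $1-Ce^{-t}$,
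$$\Big|\frac{\tilde R_M^{\rm cw}}{R_M}-1\Big|\le\frac{CM}{(1-c)^2}\sqrt{\frac tn},\qquad \Big|\frac{\tilde R_M^{\rm cgcv,full}}{R_M}-1\Big|\le\frac{CM\sqrt\gamma}{(1-c)^2}\Big(\frac{t+\log n}n\Big)^{1/4}.$$

**Remark (the lasso).** If the penalty is a positive multiple of a norm, a zero residual forces $\hat\beta_m=0$ and $y_{I_m}=0$, which has probability zero. So (c) applies to the lasso for every $\beta_0$, $\Sigma$ and positive tuning parameter. The risk need not be bounded.

**Remark (sharpness and tuning).** If $g$ constrains $\beta$ to be zero, all three estimators equal $R_M\chi_n^2/n$. Hence the order $n\epsilon^2$ of the exponent in (a) is optimal. Because of the supremum, (a) also covers a data-dependent choice of $M$ and the limit $M\to\infty$. A union bound extends it to grids of $e^{o(n)}$ penalties and subsample sizes over which $\gamma$, $1/\tau$ and $1/c$ stay bounded.

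### 4.4 Proof outlines

**One estimator.** We parametrize the design by the minimizer, the direction of the residual and a remaining Gaussian block. The Jacobian is a polynomial with nonnegative coefficients. The same coefficients appear in the Jacobian of Gordon's auxiliary problem. Term by term, the two densities differ by a constant times a Poisson probability. The mean of this Poisson law is $\sqrt n\|r\|/\sqrt R$, and its argument is a latent integer close to $n-\mathrm{df}$. Poisson tails then give Theorem 1.

**Two estimators.** Given the second estimator, the design is nearly Gaussian after one row and one column are removed. We apply a de-biasing identity to the first estimator before and after this removal. The difference isolates the inner product of the two residuals.

**Many estimators.** Cauchy–Schwarz bounds the total error by $\bar R_M$ times the root mean square of the pairwise errors, so no union bound over pairs is needed. Monotonicity of the subdifferential then compares $\bar R_M$ with $R_M$.

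## 5 Discussion

Under Gaussian data, the accuracy of CGCV needs neither a small ensemble nor curvature of the penalty. Three limitations remain.

**Near interpolation.** Theorem 5(c) keeps a factor $M$. For the original CGCV it gives only the rate $(\log n/n)^{1/4}$. We do not know whether either loss is necessary.

**Other designs.** The change of variables is specific to Gaussian data. It does not recover the model-free results of BDKPT for ridge regression.

**Other losses.** The proof uses the rotational invariance of the squared loss. It does not cover the robust losses of Koriyama et al. (2024).

# Supplement

We use the following standard facts.

- **Area formula** (Evans and Gariepy, 2015). For a locally Lipschitz map $\Phi$ between spaces of equal dimension and Borel $\varphi\ge0$, we have $\int\varphi\,|\det\nabla\Phi|=\int\sum_{x\in\Phi^{-1}(z)}\varphi(x)\,dz$.
- **Gaussian concentration.** A 1-Lipschitz function of a standard Gaussian vector exceeds its mean by $\sqrt{2t}$ with probability at most $e^{-t}$. An $n\times q$ standard Gaussian matrix has expected operator norm at most $\sqrt n+\sqrt q$.
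- **Sampling without replacement** (Hoeffding, 1963). The Chernoff and Hoeffding bounds for sampling with replacement remain valid without replacement.

## A.1 Preparatory definitions

Let $Z\in\mathbb R^{n\times q}$ have i.i.d. $N(0,1)$ entries, and let $F$ be closed, proper and convex on $\mathbb R^q$. Consider
$$\min_h\ \tfrac12\|Zh\|^2+F(h).\tag{P}$$
If $h(y)$ minimizes $\frac12\|Zh-y\|^2+F(h)$, the fit $f(y)=Zh(y)$ does not depend on the choice of minimizer. Put
$$H=\nabla f(0),\qquad d=n-\operatorname{tr}H,\qquad \theta=d/n.$$

As in BDKPT, the regression problem takes this form with $q=p+1$ and
$$Z=[X\Sigma^{-1/2}\mid\varepsilon/\sigma],\qquad h_m=\big(\Sigma^{1/2}(\hat\beta_m-\beta_0),\,-\sigma\big)\ne0.$$
The vector $h_m$ solves (P) for the design $Z_{I_m}$. Its penalty is $F_m(h)=k_mg_m(\beta_0+\Sigma^{-1/2}h_{1:p})$ if $h_q=-\sigma$, and $+\infty$ otherwise. Then $r_m=-Zh_m$, $R_{m\ell}=h_m^\top h_\ell$ and $\operatorname{tr}H=\mathrm{df}_m$.

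Let $\mathcal N$ be the event that (P) has a minimizer $h$ with $Zh\ne0$. For such a minimizer define
$$a=\|h\|,\quad b=\|Zh\|,\quad e=h/a,\quad u=Zh/b,\quad s=Z^\top u,$$
$$w=b/a=s^\top e,\qquad \nu=\sqrt n\,w,\qquad \zeta=\sqrt n\,e-s.$$
Optimality means $-bs\in\partial F(h)$. Following Minty (1962), set $\xi=h-bs$. Then
$$h=\operatorname{prox}_F(\xi),\qquad b^2=h^\top(h-\xi),\qquad s=(h-\xi)/b.$$
These formulas define $h,a,b,e,s,w,\nu,\zeta$ as locally Lipschitz functions of $\xi$ on the open set $\mathcal U=\{\xi:h^\top(h-\xi)>0\}$. For almost every $\xi$, the matrix $D=\nabla\operatorname{prox}_F(\xi)$ exists, is symmetric and satisfies $0\preceq D\preceq I$.

Given $\xi\in\mathcal U$ and a unit vector $u$, let the columns of $E$ and $U$ be orthonormal bases of $e^\perp$ and $u^\perp$. The vector $h(\xi)$ solves (P) with these values of $(\xi,u)$ exactly when $Ze=wu$ and $Z^\top u=s$. Equivalently,
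$$Z=us^\top+Z_\perp,\qquad Z_\perp=UGE^\top,\qquad G\in\mathbb R^{(n-1)\times(q-1)}.\tag{4}$$
Let $\mathbb P_{\xi,u}$ be the law of (4) when $G$ is standard Gaussian.

**Lemma 6 (monotonicity).**

(i) For $\xi,\xi'\in\mathcal U$,
$$\frac{(b-b')^2}{aa'}+\frac{\sqrt n}2(w+w')\|e-e'\|^2\le(\zeta-\zeta')^\top(w'e-we').\tag{5}$$
In particular, $\xi\mapsto\zeta$ is injective on $\mathcal U$.

(ii) Suppose $F-\frac{\mu_0}2\|\cdot\|^2$ is convex for some $\mu_0\ge0$. For $\lambda>0$, let $h^\lambda$ minimize $F+\frac\lambda2\|\cdot\|^2$. Every minimizer $h$ of (P) satisfies
$$\|Zh\|^2+\lambda\|h^\lambda\|^2+\mu_0\|h-h^\lambda\|^2\le(Zh)^\top Zh^\lambda+\lambda h^\top h^\lambda.\tag{6}$$
If $h^\lambda=0$, then $\mathcal N$ is empty. Otherwise the deterministic vector $v_\lambda=h^\lambda/\|h^\lambda\|$ satisfies, on $\mathcal N$,
$$2\sqrt\lambda\,w\le w\,s^\top v_\lambda+\lambda\,e^\top v_\lambda.\tag{7}$$

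*Proof.* (i) Monotonicity of $\partial F$ gives $b^2+b'^2\le ba's^\top e'+b'as'^\top e$. From $s-s'=\sqrt n(e-e')-(\zeta-\zeta')$ we get
$$s^\top e'=w'-\tfrac{\sqrt n}2\|e-e'\|^2-(\zeta-\zeta')^\top e',$$
and the symmetric formula for $s'^\top e$. Substituting and dividing by $aa'$ proves (5). If $\zeta=\zeta'$, then (5) gives $e=e'$ and $b=b'$. Hence $s=s'$, $w=w'$ and $a=a'$, so $\xi=\xi'$.

(ii) Apply strong monotonicity to $-Z^\top Zh\in\partial F(h)$ and $-\lambda h^\lambda\in\partial F(h^\lambda)$ to get (6). Its left side is at least $2\sqrt\lambda\,b\|h^\lambda\|$. Dividing by $a\|h^\lambda\|$ gives (7). ∎

## A.2 Comparison with the auxiliary problem

On $\mathcal U$, the vector $h(\xi)$ minimizes Gordon's objective $\frac12(\sqrt n\|h\|-\zeta^\top h)_+^2+F(h)$. In that problem $\zeta$ is standard Gaussian. Part (ii) below says that it is nearly so in (P).

**Proposition 7.** Let $\zeta_0\sim N(0,I_q)$.

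(i) Almost surely on $\mathcal N$, the minimizer is unique, $H$ exists, $0\preceq H\preceq I$, and $\theta\ge\mu_0/(\mu_0+\|Z\|_{\rm op}^2)$. Given $\mathcal N$, the vector $u$ is uniform on the sphere. Almost surely, if a minimizer $h\ne0$ has $Zh=0$, then $H=I$.

(ii) For Borel $\varphi\ge0$,
$$\mathbb E\big[1_{\mathcal N}\sqrt{\max(\theta,1/n)}\,\varphi(\zeta)\big]\le6\,\mathbb E\varphi(\zeta_0).$$

(iii) For $t\ge1$, outside an event of probability $6e^{-t}$, on $\mathcal N$ we have
$$|\sqrt\nu-\sqrt d|\le3\sqrt{t+\log n},\qquad|\nu-d|\le C(\sqrt{nt}+t).$$

(iv) For every event $\mathcal E$ determined by $(\xi,u,Z)$,
$$\mathbb E[1_{\mathcal N}\,\theta\,1_{\mathcal E}]\le\sup_{\xi,u}\mathbb P_{\xi,u}(\mathcal E)^{1/2}.$$

*Proof.* **Step 1: two Jacobians.** For $W\succeq0$ with $We=0$, define
$$\Delta(W)=\det\big(I-D+(ss^\top+W)D\big)=\det\big(K+D^{1/2}WD^{1/2}\big),$$
where $K=I-D+D^{1/2}ss^\top D^{1/2}\succeq0$. Let $P=I-ee^\top$. Differentiation in $\xi$ gives
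$$\nabla e=PD/a,\qquad 2b\,\nabla b=bs^\top D-h^\top(I-D),\qquad b\,\nabla s=D-I-s\,\nabla b.$$
Since $e^\top s=w$ and $e^\top W=0$, it follows that
$$\frac{W\nabla e}w-\nabla s=\frac1b\Big(I-\frac{se^\top}{2w}\Big)\big(I-D+(ss^\top+W)D\big).\tag{8}$$
The determinant of (8) is $\Delta(W)/(2b^q)$.

Taking $W=\nu P$ in (8) gives $\nabla\zeta$. Also $\|\zeta\|^2=\|s\|^2-2\nu+n$. By injectivity and the area formula,
$$\int_{\mathcal U}\varphi(\zeta)\,(2\pi)^{-q/2}e^{-\|s\|^2/2+\nu-n/2}\,\frac{\Delta(\nu P)}{2b^q}\,d\xi\le\mathbb E\varphi(\zeta_0).\tag{9}$$

Next consider the map $(\xi,u,G)\mapsto Z$ in (4), with $U$ and $E$ chosen locally as smooth functions of $u$ and $e$. Its domain has dimension $q+(n-1)+(n-1)(q-1)=nq$. Using dots for differentials,
$$\dot Z^\top u=\dot s-Z_\perp^\top\dot u,\qquad U^\top\dot Ze=U^\top(w\dot u-Z_\perp\dot e),$$
and $U^\top\dot ZE$ equals $\dot G$ plus terms in $(\dot\xi,\dot u)$. By a Schur complement and (8), the absolute Jacobian is
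$$w^{n-1}\big|\det(\nabla s-Z_\perp^\top Z_\perp\nabla e/w)\big|=w^{n-1}\Delta(Z_\perp^\top Z_\perp)/(2b^q).$$

By the area formula, almost every $Z$ has countably many preimages. At each of them $D$ exists and the Jacobian is nonzero. The minimizers form a convex set on which $Zh$ is constant, so the minimizer is almost surely unique on $\mathcal N$. Since $\|Z\|_F^2=\|s\|^2+\|G\|_F^2$, the law of $(\xi,u,G)$ on $\mathcal N$ is
$$(2\pi)^{-nq/2}e^{-(\|s\|^2+\|G\|_F^2)/2}\,\frac{w^{n-1}\Delta(Z_\perp^\top Z_\perp)}{2b^q}\,d\xi\,du\,dG.\tag{10}$$
As $Z_\perp^\top Z_\perp=EG^\top GE^\top$ does not involve $u$, this vector is uniform.

**Step 2: the matrix $H$.** A vector $h(\xi')$ solves the problem perturbed by $y$ when
$$Z^\top Zh(\xi')+\xi'-h(\xi')=Z^\top y.$$
The left side is continuous in $\xi'$. At $\xi$ it vanishes and has derivative $Q=I-D+Z^\top ZD$. Because $Z^\top Z=ss^\top+Z_\perp^\top Z_\perp$, we have $\det Q=\Delta(Z_\perp^\top Z_\perp)\ne0$. Brouwer's theorem therefore gives, for small $y$, a solution $\xi'=\xi+Q^{-1}Z^\top y+o(\|y\|)$. Hence
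$$H=ZDQ^{-1}Z^\top=ZD^{1/2}\big(I-D+D^{1/2}Z^\top ZD^{1/2}\big)^{-1}D^{1/2}Z^\top,$$
and $0\preceq H\preceq I$.

Under $\mu_0$-strong convexity, $D\preceq(1+\mu_0)^{-1}I$. Then
$$I-D\succeq\mu_0D\succeq\mu_0\|Z\|_{\rm op}^{-2}D^{1/2}Z^\top ZD^{1/2},$$
which gives the lower bound on $\theta$.

Suppose instead that a minimizer $h\ne0$ has $Zh=0$. Then $h$ lies in the convex set $\mathcal C=\operatorname{argmin}F$. Say $h_j>0$; a negative coordinate is treated in the same way. Given the other columns $Z_{-j}$, the $j$th column $z_j$ belongs to the convex set
$$\{-Z_{-j}h'_{-j}/h'_j:\ h'\in\mathcal C,\ h'_j>0\}.$$
Boundaries of convex sets are null, so $z_j$ is almost surely an interior point. Then $Z\mathcal C$ contains a positive multiple of every vector, and $0$ is interior to $Z\mathcal C$. Thus $f(y)=y$ near $0$, and $H=I$. This proves (i).

**Step 3: a latent integer.** For each $\xi$ there are a choice of $E$ and numbers $c_S\ge0$ such that
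$$\Delta(W)=\sum_{S\subset[q-1]}c_S\det\big((E^\top WE)_{SS}\big).\tag{11}$$
If $K$ is invertible, choose $E$ so that $E^\top D^{1/2}K^{-1}D^{1/2}E$ is diagonal, and expand in principal minors. Otherwise apply this to $K+\epsilon I$ and let $\epsilon\to0$ along a subsequence. The bases range over a compact set, and the coefficients stay bounded because they sum to the determinant at $W=P$. With $c_j=\sum_{|S|=j}c_S$, we get $\Delta(\nu P)=\sum_jc_j\nu^j$.

Given $Z$, let $J$ be a sum of independent Bernoulli variables whose parameters are the eigenvalues of $U^\top HU$. Put $N=n-J\ge1$. Then $N-1$ is a sum of independent Bernoulli variables with mean
$$d'=\operatorname{tr}U^\top(I-H)U\in[d-1,d].$$
Since $Z_\perp=UU^\top Z$, Step 2 gives
$$\mathbb E[z^J\mid Z]=\det\big(I-(1-z)U^\top HU\big)=\frac{\Delta(zZ_\perp^\top Z_\perp)}{\Delta(Z_\perp^\top Z_\perp)}.$$
So the joint law with $\{J=j\}$ is (10), with $\Delta(Z_\perp^\top Z_\perp)$ replaced by
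$$\Delta_j(G)=\sum_{|S|=j}c_S\det(G_S^\top G_S),$$
where $G_S$ consists of the columns indexed by $S$.

For standard Gaussian $G$ and $|S|=n-N$, the determinant $\det(G_S^\top G_S)$ is distributed as a product of independent variables $\chi_i^2$, $N\le i\le n-1$. Using $(i+2)/i\le((i+1)/i)^2$ and Minkowski's inequality,
$$\mathbb E\Delta_j=c_j\frac{(n-1)!}{(N-1)!},\qquad(\mathbb E\Delta_j^2)^{1/2}\le\frac nN\,\mathbb E\Delta_j.\tag{12}$$
Given $(\xi,u,N)$, the law of $Z$ therefore has a density with respect to $\mathbb P_{\xi,u}$ whose $L^2$ norm is at most $n/N$. Part (iv) follows from Cauchy–Schwarz and $\theta\le\mathbb E[N\mid Z]/n$.

**Step 4: the density ratio.** Define
$$\Lambda(d\xi,j)=(2\pi)^{-q/2}e^{-\|s\|^2/2+\nu-n/2}\,\frac{c_j\nu^j}{2b^q}\,d\xi.$$
By (9), $\sum_j\int\varphi(\zeta)\,\Lambda(d\xi,j)\le\mathbb E\varphi(\zeta_0)$. Integrate out $u$ and $G$ using (12), and write $w^{n-1}=\nu^{n-1}n^{-(n-1)/2}$. This yields the exact identity
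$$\mathbb P(\mathcal N,\ \xi\in d\xi,\ J=j)=A_n\,\frac{e^{-\nu}\nu^{\,n-1-j}}{(n-1-j)!}\,\Lambda(d\xi,j),\qquad0\le j\le n-1,\tag{13}$$
where
$$A_n=\frac{|S^{n-1}|\,(n-1)!\,e^{n/2}}{(2\pi n)^{(n-1)/2}}=\frac{2^{(n+1)/2}\,\Gamma(\frac{n+1}2)\,e^{n/2}}{n^{(n-1)/2}}\le2\sqrt{\pi n}.$$
Here we used the duplication formula and $\Gamma(x+\frac12)\le\sqrt{2\pi}(x/e)^x$.

Stirling's lower bound and $\log x\le2(\sqrt x-1)$ give
$$e^{-\nu}\nu^i/i!\le(i+1)^{-1/2}e^{-(\sqrt\nu-\sqrt i)^2}\qquad(i\ge0).$$
Therefore
$$\mathbb E\Big[1_{\mathcal N}\sqrt{N/n}\;e^{(\sqrt\nu-\sqrt{N-1})^2}\varphi(\zeta)\Big]\le2\sqrt\pi\,\mathbb E\varphi(\zeta_0).\tag{14}$$

**Step 5: removing $N$.** Conditionally on $Z$, we have $\mathbb EN\ge\max(d,1)$ and $\mathbb EN^2\le2(\mathbb EN)^2$. Hölder's inequality then gives $\mathbb E\sqrt N\ge\sqrt{\max(d,1)/2}$. With (14), this proves (ii).

For (iii), apply Markov's inequality to (14) with $\varphi=1$, and apply Chernoff's bound to $N-1$ given $Z$. Outside an event of probability $(2\sqrt\pi+2)e^{-t}\le6e^{-t}$,
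$$(\sqrt\nu-\sqrt{N-1})^2\le t+\tfrac12\log(n/N),\qquad|\sqrt{N-1}-\sqrt{d'}|\le\sqrt t.$$
The first claim follows from $|\sqrt d-\sqrt{d'}|\le1$. For the second, apply $|x-x'|\le2\sqrt{x'}|\sqrt x-\sqrt{x'}|+|\sqrt x-\sqrt{x'}|^2$ to both inequalities, and use $N\log(n/N)\le n$. ∎

## A.3 Proofs of Theorems 1 and 2

**Proof of Theorem 1.** On $\mathcal N$ we have $\nu=\sqrt n\|r\|/\sqrt R$ and $d=n-\mathrm{df}$, so the claim is Proposition 7(iii). Off $\mathcal N$, almost surely $r=0$ and $\mathrm{df}=n$ by Proposition 7(i). ∎

**Proof of Theorem 2.** We work with (P), writing $n$ for $k$. We may assume $t\le n$, since the claim is otherwise trivial. Let $L=\sqrt q+2\sqrt n$, and take $\xi,\xi'\in\mathcal U$ with $\|\zeta\|,\|\zeta'\|\le L$. Put $\kappa=\|\zeta-\zeta'\|$ and $\rho=\|e-e'\|$. Since $w=\sqrt n-\zeta^\top e$,
$$w+w'\le4L,\qquad|w-w'|\le\kappa+L\rho.$$

If $L\rho\le\kappa$, then $|w^2-w'^2|\le8L\kappa$. Otherwise $|w-w'|\le2L\rho$, so
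$$\|w'e-we'\|\le\tfrac12(w+w')\rho+|w-w'|\le4L\rho.$$
Then (5) gives $(w+w')\rho\le8L\kappa/\sqrt n$. In both cases $|w^2-w'^2|\le16L^2\kappa/\sqrt n$.

Thus $w^2/n$ is a Lipschitz function of $\zeta$ on this set, with constant $C(1+q/n)/\sqrt n$. Extend it to a nonnegative function $\Psi$ on $\mathbb R^q$ with the same constant, and set $\theta_*^2=\min(1,\mathbb E\Psi(\zeta_0))$.

By Proposition 7(ii), $\mathbb P(\mathcal N,\|\zeta\|>L)\le6\sqrt n\,e^{-2n}\le6e^{-t}$. Let $t'=t+\log\min(n,1/\delta)$. Proposition 7(ii) and Gaussian concentration also give
$$\mathbb P\Big(\mathcal N,\ \theta\ge\delta,\ |\Psi(\zeta)-\mathbb E\Psi(\zeta_0)|>C(1+q/n)\sqrt{t'/n}\Big)\le12e^{-t}.$$
Finally, $|\theta^2-w^2/n|\le C\sqrt{t/n}$ outside an event of probability $6e^{-t}$, by Proposition 7(iii). Since $\theta\le1$, truncating $\mathbb E\Psi(\zeta_0)$ at $1$ can only reduce the error. ∎

## A.4 Proof of Theorem 3

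Write $\psi=\sqrt{nt}+t$.

**Lemma 8 (one minimizer).** Fix $v\in\mathbb R^q$ and $t\ge1$. With probability at least $1-Ce^{-t}$, every nonzero minimizer $h$ of (P) satisfies

(i) $\|Zh\|\le(\sqrt n+\sqrt{2t})\|h\|$;

(ii) $\big|\sqrt n\|Zh\|-d\|h\|\big|\le C\psi\|h\|$;

(iii) $|(Zh)^\top Zv-d\,h^\top v|\le C\psi\|h\|\|v\|$.

*Proof.* If $Zh=0$, then $d=0$ and there is nothing to prove. So we work on $\mathcal N$, with $\|v\|=1$.

For (i), take $\sqrt\lambda=\sqrt n+\sqrt{2t}$ in (7). With probability at least $1-e^{-t}$, we have $s^\top v_\lambda\le\|Zv_\lambda\|\le\sqrt\lambda$, and then $w\le\sqrt\lambda$. Part (ii) is Proposition 7(iii).

If $t>n$, (iii) follows from (i), the same bound for $\|Zv\|$, and $d\le n$. Let $t\le n$. We have
$$\frac{(Zh)^\top Zv-d\,h^\top v}a=(\nu-d)\,e^\top v-w\,\zeta^\top v,$$
and $w\le\sqrt n\,\theta+C\sqrt t$ by (ii). It therefore suffices to show $|\zeta^\top v|\le2\sqrt n$ and $\theta|\zeta^\top v|\le2\sqrt t$.

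By Proposition 7(ii), the first inequality fails with probability at most $12\sqrt n\,e^{-2n}\le12e^{-t}$. If the second fails, then $\theta|\zeta^\top v|\ge1$ and $|\zeta^\top v|>2\sqrt t$. This has probability at most
$$\mathbb E\big[1_{\mathcal N}\sqrt{\theta|\zeta^\top v|}\,1\{|\zeta^\top v|>2\sqrt t\}\big]\le6\,\mathbb E\big[|\zeta_0^\top v|^{1/2}1\{|\zeta_0^\top v|>2\sqrt t\}\big]\le Ce^{-t}.\qquad∎$$

**Lemma 9 (two minimizers).** Let $q\ge2$. Let $h_1,h_2\ne0$ be measurable minimizers of (P) for the same $Z$ and penalties $F_1,F_2$, with corresponding $d_1,d_2$. For $t\ge1$, with probability at least $1-Ce^{-t}$,
$$\Big|(Zh_1)^\top Zh_2-\frac{d_1d_2}n\,h_1^\top h_2\Big|\le C\psi\|h_1\|\|h_2\|.$$

*Proof.* For $t\ge n$, use Lemma 8(i). Let $t<n$. The symbols $\xi,e,u,s,w,\zeta,\theta$ refer to the second problem. Work on the event that Lemma 8(i) and (ii) hold for both problems. There,
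$$\|Zh_1\|\le3\sqrt n\|h_1\|,\qquad|w/\sqrt n-\theta|\le C_1\sqrt{t/n}$$
for an absolute constant $C_1\ge1$.

If $\theta\le2C_1\sqrt{t/n}$, both terms in the claim are at most $C\sqrt{nt}\|h_1\|\|h_2\|$. Otherwise $\mathcal N$ holds for the second problem, and $\theta\in(\rho/2,\rho]$ for some $\rho=2^{-j}\ge2C_1\sqrt{t/n}$. Then $w/\sqrt n\in[\rho/4,2\rho]$.

Fix such a $j$. Put $t_j=t+j$, and let $v=v_{n\rho}$ be the vector of Lemma 6(ii) for $F_2$. Note that
$$t_j\le t/\rho\le n\rho/4.\tag{15}$$
We claim that, on $\{\theta>\rho/2\}$, the following hold outside an event of probability $Ce^{-t_j}$:
$$|\zeta^\top v|\le2\sqrt{t_j},\tag{16}$$
$$|(Zh_1)^\top Zv-d_1h_1^\top v|\le C\sqrt{nt_j}\,\|h_1\|,\tag{17}$$
$$|(Zh_1)^\top(I-uu^\top)Zv-d_1h_1^\top(I-ee^\top)v|\le C\sqrt{nt_j}\,\|h_1\|.\tag{18}$$
By Proposition 7(ii), (16) fails with probability at most $C2^{j/2}e^{-2t_j}\le Ce^{-t_j}$. Inequality (17) is Lemma 8(iii).

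For (18), fix $(\xi,u)$ and write $Z$ as in (4). Then
$$\|Zh-Uy\|^2=(s^\top h)^2+\|GE^\top h-y\|^2.$$
Hence $E^\top h_1$ solves (P) for the design $G$ and the penalty
$$\tilde F(h')=\min_{\alpha\in\mathbb R}\Big\{F_1(Eh'+\alpha e)+\tfrac12\big(s^\top(Eh'+\alpha e)\big)^2\Big\}.$$
This penalty does not depend on $G$. It is closed, proper and convex, because $s^\top e>0$ makes the objective coercive in $\alpha$, locally uniformly in $h'$. The Jacobian of the reduced fit is $U^\top H_1U$, so its value of $d$ lies in $[d_1-1,d_1]$.

Apply Lemma 8(iii) to the reduced problem, with the vector $E^\top v$ and level $4t_j$. (If $E^\top h_1=0$, both terms in (18) vanish.) This shows that the event that $h_1$ is a minimizer, $H_1$ exists with $0\preceq H_1\preceq I$, and (18) fails has $\mathbb P_{\xi,u}$-probability at most $Ce^{-4t_j}$. By Proposition 7(iv), its intersection with $\{\theta>\rho/2\}$ has probability at most $C2^je^{-2t_j}\le Ce^{-t_j}$. This proves the claim.

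Subtract (18) from (17), write $u^\top Zv=\sqrt n\,e^\top v-\zeta^\top v$, and use (16). We obtain
$$\big|\sqrt n\,u^\top Zh_1-d_1e^\top h_1\big|\cdot|e^\top v|\le C\sqrt{nt_j}\,\|h_1\|.\tag{19}$$
By (7) with $\lambda=n\rho$, (15) and (16),
$$(\sqrt n\,w+n\rho)\,e^\top v\ge w\,(2\sqrt{n\rho}+\zeta^\top v)\ge w\sqrt{n\rho}.$$
Hence $e^\top v\ge\sqrt\rho/5$. Divide (19) by $e^\top v$ and multiply by $\|h_2\|w/\sqrt n\le2\rho\|h_2\|$. This gives
$$\Big|(Zh_1)^\top Zh_2-\frac w{\sqrt n}\,d_1h_1^\top h_2\Big|\le C\sqrt{n\rho t_j}\,\|h_1\|\|h_2\|\le C\sqrt{nt}\,\|h_1\|\|h_2\|.$$
Replacing $w/\sqrt n$ by $\theta=d_2/n$ adds an error of the same order. The failure probabilities sum to $\sum_jCe^{-t-j}\le Ce^{-t}$. ∎

**Proof of Theorem 3.** For $B\subset I_m$, let $d_m(B)=\sum_{i\in B}(1-(H_m)_{ii})$. Conditionally on the rows outside $B$, the vector $h_m$ solves (P) with design $Z_B$ and penalty $F_m+\frac12\|Z_{I_m\setminus B}\,\cdot\|^2$. The value of $d$ for this problem is $d_m(B)$. The diagonal entries of $H_m$ are exchangeable and lie in $[0,1]$. Hoeffding's inequality therefore gives
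$$|d_m(B)-|B|\theta_m|\le\sqrt{nt}\tag{20}$$
with probability at least $1-2e^{-t}$.

Split $[n]$ into four blocks, ignoring empty ones. On each block $B$ we approximate $(Z_Bh_m)^\top Z_Bh_\ell$, conditionally on the other rows. Each error is at most $C\psi\sqrt{R_{mm}R_{\ell\ell}}$ with probability at least $1-Ce^{-t}$.

- On $B=I_m\cap I_\ell$, Lemma 9 and (20) give $|B|\theta_m\theta_\ell R_{m\ell}$.
- On $B=I_m\setminus I_\ell$, the vector $h_\ell$ is fixed by the conditioning. Lemma 8(iii) and (20) give $|B|\theta_mR_{m\ell}$.
- On $B=I_\ell\setminus I_m$, symmetry gives $|B|\theta_\ell R_{m\ell}$.
- On $B=(I_m\cup I_\ell)^c$, both vectors are fixed. Bernstein's inequality gives $|B|R_{m\ell}$.

The first block is the claim for $\mathrm{ovlp}$. The four coefficients add up to
$$\sum_{i=1}^n\Big(1-1_{I_m}(i)\frac{\mathrm{df}_m}{k_m}\Big)\Big(1-1_{I_\ell}(i)\frac{\mathrm{df}_\ell}{k_\ell}\Big)=d^{\rm full}_{m\ell},$$
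which proves the claim for $\mathrm{full}$. ∎

## A.5 Proof of Theorem 4

**Pairwise errors.** Put $a_m=\sqrt{R_{mm}}$ and
$$\kappa_{m\ell}=\omega_m\omega_\ell+1\{m=\ell\}\Big(\frac n{k_m}-1\Big)\Big(\frac{\mathrm{df}_m}n\Big)^2.$$
Then $n\kappa_{mm}=d_{mm}^{\rm full}$. For $m\ne\ell$,
$$|n\kappa_{m\ell}-d^{\rm full}_{m\ell}|\le\big||I_m\cap I_\ell|-k_mk_\ell/n\big|,$$
which is at most $\sqrt{nt}$ with probability at least $1-2e^{-t}$. Define
$$\eta_{m\ell}=\frac{|r_m^\top r_\ell/n-\kappa_{m\ell}R_{m\ell}|}{a_ma_\ell}+1\{m=\ell\}\frac{|d^{\rm ovlp}_{mm}(\hat R^{\rm ovlp}_{mm}-R_{mm})|}{na_m^2},$$
and let $\bar\eta_M^2=M^{-2}\sum_{m,\ell\le M}\eta_{m\ell}^2$.

Integrating the tails in Theorem 3 gives $\|\eta_{m\ell}^2\|_{L^{t+1}}\le Ct/n$ for $1\le t\le n$. By Minkowski's and Markov's inequalities, $\bar\eta_M\le C\sqrt{t/n}$ with probability at least $1-e^{-t}$.

In the homogeneous case, $\bar\eta_M^2$ is bounded by the sum of the diagonal average and the off-diagonal average of the $\eta^2_{m\ell}$. Given the data, these are U-statistics of the i.i.d. sets $I_m$, and hence reverse martingales in $M$. Doob's inequality in $L^{t+1}$ then gives
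$$\sup_M\bar\eta_M\le C\sqrt{t/n}$$
with probability at least $1-e^{-t}$.

**Componentwise CGCV.** Expanding the square in the definition gives
$$\tilde R_M^{\rm cw}=\frac1{M^2}\sum_{m,\ell}\frac{r_m^\top r_\ell}{n\kappa_{m\ell}}.$$
Since $\kappa_{m\ell}\ge\omega_m\omega_\ell$, Cauchy–Schwarz yields
$$|\tilde R_M^{\rm cw}-R_M|\le\frac1{M^2}\sum_{m,\ell}\eta_{m\ell}\frac{a_ma_\ell}{\omega_m\omega_\ell}\le\bar\eta_M\cdot\frac1M\sum_m\frac{a_m^2}{\omega_m^2}.$$
This proves (2).

**CGCV.** Let $\alpha=(c^{-1}-1)(\overline{\mathrm{df}}/n)^2\le c(1-c)$ and $\bar\kappa_{m\ell}=\bar\omega^2+\alpha1\{m=\ell\}$. Then
$$\bar\omega^2(\tilde R_M^{\rm cgcv,est}-R_M)=\frac1{M^2}\sum_{m,\ell}\Big(\frac{r_m^\top r_\ell}n-\bar\kappa_{m\ell}R_{m\ell}\Big)-\frac\alpha{M^2}\sum_m(\hat R^{\rm est}_{mm}-R_{mm}).$$
We have $|\kappa_{m\ell}-\bar\kappa_{m\ell}|\le|\omega_m-\bar\omega|+|\omega_\ell-\bar\omega|$. For $m=\ell$, this holds because $x\mapsto1-2x+x^2/c$ is 2-Lipschitz on $[0,c]$. By Cauchy–Schwarz, the first term is at most $\bar R_M(\bar\eta_M+2S_M)$ in absolute value.

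For the second term, $\kappa_{mm}=c\theta_m^2+1-c\ge1-c$ and $d^{\rm ovlp}_{mm}=nc\theta_m^2$. Therefore
$$\alpha|\hat R^{\rm full}_{mm}-R_{mm}|\le\eta_{mm}a_m^2,\qquad\alpha|\hat R^{\rm ovlp}_{mm}-R_{mm}|\le\eta_{mm}a_m^2/\theta_m^2.$$
Finally, $M^{-2}\sum_m\eta_{mm}a_m^2\le\bar\eta_M\bar R_M$, since $\eta_{mm}\le M\bar\eta_M$. This proves (3) and its version for $\mathrm{ovlp}$. ∎

## A.6 Proof of Theorem 5

By Theorem 4, it remains to bound $S_M$ and $\bar R_M/R_M$.

**Control of $S_M$.** Fix $\delta\in(0,1]$ and put $Y_m=|\theta_m-\theta_*|1\{\theta_m\ge\delta\}$. Then $Y_m\le|\theta_m^2-\theta_*^2|/\delta$. Since $t+\log(1/\delta)\le t/\delta$, Theorem 2 gives
$$\mathbb P\Big(Y_m>C(1+p/k)\,\delta^{-3/2}\sqrt{t/k}\Big)\le Ce^{-t}\qquad(t\ge1).$$
Doob's inequality, as in A.5, gives the same bound for $\sup_M(M^{-1}\sum_{m\le M}Y_m^2)^{1/2}$. Moreover $S_M^2\le c^2M^{-1}\sum_m(\theta_m-\theta_*)^2$ and $c(1+p/k)\le2\gamma$. So, with probability at least $1-Ce^{-t}$,
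$$S_M\le C\gamma\,\delta^{-3/2}\sqrt{t/k}\qquad\text{for every }M\text{ with }\min_{m\le M}\theta_m\ge\delta.\tag{21}$$

**Control of $\bar R_M$.** All components share one penalty $F$, and $F-\frac{k\mu}2\|\cdot\|^2$ is convex, where $\mu=0$ is allowed. Suppose that
$$\|Z_{I_m}h^\lambda\|^2\le\lambda\|h^\lambda\|^2\qquad\text{for all }m\le M.\tag{22}$$
Then (6) gives
$$\tfrac12\|Z_{I_m}h_m\|^2+k\mu\|h_m-h^\lambda\|^2\le\lambda\big(h_m^\top h^\lambda-\tfrac12\|h^\lambda\|^2\big).$$
Average over $m$, and let $\bar h$ be the mean of the $h_m$. The right side becomes at most $\lambda\|\bar h\|^2/2=\lambda R_M/2$. The average of $\|h_m-h^\lambda\|^2$ is at least $\bar R_M-R_M$. Hence
$$\frac1M\sum_m\|Z_{I_m}h_m\|^2+2k\mu(\bar R_M-R_M)\le\lambda R_M.\tag{23}$$

**Part (a).** Take $\lambda=9n$. With probability at least $1-2e^{-n}$, we have $\|Zh^\lambda\|^2\le\lambda\|h^\lambda\|^2$ and $\|Z\|_{\rm op}^2\le C\gamma n$. On this event (22) holds for every subset, so (23) gives $\bar R_M\le6R_M/(c\tau)$ for all $M$.

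Strong convexity makes $\operatorname{argmin}F$ a single nonzero point, so $Z_{I_m}h_m\ne0$ almost surely. Proposition 7(i) then gives $\theta_m\ge\delta:=c\tau/(C\gamma)$ for all $m$. It follows that $\bar\omega\ge1-c+c\delta\ge\tau/(C\gamma)$, as one sees by treating $c\le\frac12$ and $c>\frac12$ separately.

By Theorem 4 and (21), for $1\le t\le n$, with probability at least $1-Ce^{-t}$,
$$\sup_M\Big|\frac{\tilde R_M^{\rm cgcv,est}}{R_M}-1\Big|\le\frac{C\gamma^2}{\tau^2}\cdot\frac1{c\tau}\Big(\frac1{\delta^2}+\frac\gamma{\delta^{3/2}\sqrt c}\Big)\sqrt{\frac tn}\le\frac{C\gamma^{9/2}}{\tau^5c^3}\sqrt{\frac tn}.$$
Choose $t$ so that the right side equals $\epsilon$. Then $t\le n$, and the claim is trivial if $t<1$.

**Part (b).** Take $\lambda=9k$ and $t_0=\delta^2k/C_2$, where $C_2$ is a large absolute constant. The constant in the statement is chosen so that $t\le t_0/2$ and $M\le e^{t_0/2}$. For each $m$, by Gaussian concentration and Lemma 8(ii), with probability at least $1-Ce^{-t_0}$ we have both (22) for this $m$ and
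$$\|Z_{I_m}h_m\|\ge(\theta_m-\delta/2)\sqrt k\,a_m.$$
A union bound over $m\le e^{t_0/2}$ leaves a failure probability of at most $Ce^{-t}$.

If $\min_{m\le M}\theta_m\ge\delta$, then (23) gives $\bar R_M\le36R_M/\delta^2$. Also $\omega_m\ge\theta_m\ge\delta$. Substituting these bounds and (21) into Theorem 4 proves (b).

**Part (c).** The hypothesis implies $M\le n$ and $t\le n$. Fix $m\ne\ell$, and let $B=I_m\setminus I_\ell$ and $B'=I_\ell\setminus I_m$. By Chernoff's bound, $|B|=|B'|\ge k(1-c)/2$ with probability at least $1-n^{-2}e^{-t}$.

Monotonicity of $\partial F$ at $h_m$ and $h_\ell$ gives
$$(Z_Bh_m)^\top Z_Bh_\ell+(Z_{B'}h_\ell)^\top Z_{B'}h_m\ge\|Z_Bh_m\|^2+\|Z_{B'}h_\ell\|^2\ge0.$$
So one of the two inner products is nonnegative.

Condition on the subsets and on the rows outside $B$, and view $h_m$ as a solution of (P) with design $Z_B$. The in-sample residual is nonzero and has a uniform direction, so $Z_Bh_m\ne0$ almost surely. With $\zeta$ referring to this problem,
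$$\frac{(Z_Bh_m)^\top Z_Bh_\ell}{\|Z_Bh_m\|\,a_\ell}=\sqrt{|B|}\,\frac{R_{m\ell}}{a_ma_\ell}-\frac{\zeta^\top h_\ell}{a_\ell}.$$
By Proposition 7(ii), the last term is at most $C\sqrt{t+\log n}$ in absolute value, outside an event of probability $n^{-2}e^{-t}$. The same holds for $B'$, with $m$ and $\ell$ exchanged. After a union bound over pairs,
$$\frac{R_{m\ell}}{a_ma_\ell}\ge-C\sqrt{\frac{t+\log n}{k(1-c)}}\ge-\frac1{2M}\qquad\text{for all }m\ne\ell.$$
Consequently,
$$R_M\ge\frac1{M^2}\Big(\sum_ma_m^2-\frac1{2M}\Big(\sum_ma_m\Big)^2\Big)\ge\frac{\bar R_M}{2M}.$$
Since $\omega_m\ge1-c$, the bound for $\tilde R_M^{\rm cw}$ follows from (2).

For CGCV, apply Theorem 2 with $\delta=0$ and level $t+\log n$ to each $m\le M$, and use $|\theta_m-\theta_*|\le|\theta_m^2-\theta_*^2|^{1/2}$. With probability at least $1-Ce^{-t}$,
$$S_M\le Cc\sqrt{1+p/k}\,\Big(\frac{t+\log n}k\Big)^{1/4}\le C\sqrt\gamma\,\Big(\frac{t+\log n}n\Big)^{1/4}.$$
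Substituting into (3) completes the proof. ∎
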